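\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Corol}[T]{Corollary}
\newtheorem{Example}[T]{Example}
\newtheorem{Problem}[T]{Problem}
\newcommand{\proof}{\par\medbreak\noindent{\bf Proof}.\enspace}
\newcommand{\qed}{\ $\square$\par\bigbreak}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mindeg}{\operatorname{mindeg}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Rw}{\Rightarrow}

\title{Matroids having square boolean representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 05B35, 05B20, 15B34, 05C83, 06B15

\medskip
Keywords: matroid, boolean representation, minimum degree, regular matroid,
excluded minor, lattice
\end{center}

\begin{abstract}
Every matroid has a boolean representation, usually with many more rows than
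its rank. A representation is called square if the two numbers agree, as they
can always be made to do over a field. It is proved that a matroid with a square
boolean representation is regular and has no $R_{10}$ minor. An internally
4-connected matroid has such a representation if and only if it is graphic or
the bond matroid of a graph with a dominating vertex. The matroids all of whose
minors have square representations are characterized by four excluded minors.
\end{abstract}

\tableofcontents

\section{Introduction}

Following Izhakian \cite{Izh}, a set $X$ of columns of a boolean matrix is called
{\em independent} if, for a suitable choice of $|X|$ rows, the resulting
submatrix has exactly one diagonal consisting of 1's. Izhakian and Rhodes
\cite{IR1,IR2} discovered that every matroid arises in this way. Rhodes and Silva
\cite{RS,RSb} then developed a representation theory, in which a central problem
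is to find the smallest matrices and lattices representing a given matroid. The
least number of rows in a boolean representation of $M$ is denoted by
$\mindeg M$.

A matroid of rank $r$ which is representable over a field needs just $r$ rows
there. In the boolean case we only know that $\mindeg M \geq r$. For instance, the
Fano matroid has rank 3 and needs 4 rows \cite[Example 8.2]{RS}. Let us call a
boolean representation {\em square} if it has $r$ rows, so that every basis
labels a square submatrix. This is the literal boolean analogue of a
representation over a field, and so it raises the classical question: which
matroids are representable in this sense?

Since unrestricted boolean matrices represent all matroids, one might expect a
wild class. The answer turns out to belong to the theory of Tutte and Seymour.
\begin{enumerate}
\item
If the nonsingular maximal submatrices of a boolean matrix are the bases of a
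matroid, then this matroid is representable {\em over every field}. Moreover, it
has no $R_{10}$ minor, and so it is built from graphic and cographic matroids by
1-, 2- and 3-sums (Theorem \ref{regular}).
\item
An internally 4-connected matroid satisfies $\mindeg M = \rk M$ if and only if it
is graphic or the bond matroid of a graph with a vertex adjacent to all the
others. For 4-connected matroids, the condition means precisely that $M$ is
graphic (Theorem \ref{main}).
\item
An internally 4-connected matroid is a minor of a matroid with a square
representation if and only if it is graphic or cographic (Theorem \ref{minors}).
\item
All the minors of a matroid have square representations if and only if none of
them is $U_{2,4}$, $F_7$, $F_7^*$ or $M^*(K_{3,3})$ (Theorem \ref{hered}).
\end{enumerate}
The first and last statements concern arbitrary matroids. We do not obtain a
necessary and sufficient condition for $\mindeg M = \rk M$ without a connectivity
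hypothesis; see Problem \ref{open}.

The closest earlier work known to us comes from linear programming. Crama, Hammer
and Ibaraki \cite{CHI} studied the 0--1 matrices $D$ such that all the bases of
the real matrix $(D \mid I)$ are triangular, called {\em strongly unimodular}.
Such a $(D \mid I)$ is a square boolean representation of its own column matroid.
Strongly unimodular matrices are totally unimodular, and they were decomposed
into pieces coming from graphs in \cite{CR,CLP}, following Yannakakis \cite{Yan}.
Our two families are the counterparts of those pieces. In that theory, however,
the linear matroid and the identity submatrix are given from the start. Here
there is no field and no identity submatrix, and linearity is part of the
conclusion.

Boolean independence is known in other guises too. In graph theory, it
corresponds to uniquely restricted matchings \cite{GHL}. In coding theory, the
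independent sets are the erasure patterns corrected by iterative decoding, and
the cost of extra rows is measured by the stopping redundancy \cite{SV}. Suppose
that iterative decoding, with a parity-check matrix of full row rank over any
field, corrects every correctable erasure pattern. Then the zero pattern of that
matrix is a square representation of its column matroid, and our results apply.

The paper is organized as follows. Section 2 collects the definitions and the
classical theorems we need, and Section 3 constructs the two basic families of
square representations.

Section 4 contains the key result, Proposition \ref{kfour}: in every $M(K_4)$
minor, exactly one of the four triangles has a nonzero permanent. Averaging over
automorphisms then excludes $F_7$, $F_7^*$ and $R_{10}$, for the reason that
neither 7 nor 90 is divisible by 4.

In Section 5 we show that the rows of a square representation can be taken to be
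cocircuits. In Section 6 we combine this with Proposition \ref{kfour} and the Two
Paths Theorem to treat the bond matroids of nonplanar graphs. The classification
theorems follow in Section 7. Section 8 has an application to lattices and an
example on contraction.

\section{Preliminaries}

\subsection{Boolean matrices}

Let $A$ be a boolean matrix with column set $E$. We identify each row with the set
of columns where it has a 1, and write $A[X]$ for the submatrix with all the rows
and the columns in $X$. The {\em graph of} $A$ is the bipartite graph which joins
each row to its elements.

A square boolean matrix is {\em nonsingular} if its graph has exactly one perfect
matching. Equivalently, independent permutations of the rows and the columns make
it triangular with 1's on the diagonal \cite[Proposition 2.2]{RS}. We say that a
row $S$ is a {\em marker} for $X \subseteq E$ if $|S \cap X| = 1$. In view of the
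triangular form, $X$ is independent in $A$ if and only if every nonempty subset
of $X$ has a marker.

The matrix $A$ is a {\em boolean representation} of a matroid $M$ on $E$ if $A$
and $M$ have the same independent sets. The following criterion is essentially in
\cite[Section 5]{RS}.

\begin{Lemma}
\label{crit}
A boolean matrix $A$ is a boolean representation of a matroid $M$ if and only if:
\begin{itemize}
\item[(R1)] every row is a union of cocircuits of $M$;
\item[(R2)] every nonempty independent set of $M$ has a marker.
\end{itemize}
\end{Lemma}

\proof
Condition (R2) says that the independent sets of $M$ are independent in $A$. If
it holds, a circuit of $M$ is dependent in $A$ if and only if it has no marker.
Finally, a set meets no circuit in exactly one element if and only if its
complement is a flat, i.e. if and only if it is a union of cocircuits.
\qed

\subsection{Matroids}

We follow \cite{Oxl}. The cycle matroid of a graph $G$ is $M(G)$, and its dual
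$M^*(G)$ is the {\em bond matroid}. Thus the cocircuits of $M^*(G)$ are the cycles
of $G$, and $I$ is independent in $M^*(G)$ if and only if $G \setminus I$ has as
many components as $G$. A {\em cocycle} of a binary matroid is a set meeting every
circuit in an even number of elements. Sums of sets are taken modulo 2.

A matroid is {\em internally 4-connected} if it is 3-connected and has no
3-separation with at least four elements on each side.

\begin{T}[Tutte \cite{Tut}]
\label{tutte}
A matroid is regular (representable over every field) if and only if it has no
minor isomorphic to $U_{2,4}$, $F_7$ or $F_7^*$.
\end{T}

\begin{T}[Seymour \cite{Sey}, see also {\cite[Chapters 12, 13]{Oxl}}]
\label{seymour}
Let $M$ be a regular matroid. Then:
\begin{itemize}
\item[(i)] $M$ can be built by 1-, 2- and 3-sums from matroids which are graphic,
cographic or isomorphic to $R_{10}$, each of them isomorphic to a minor of $M$;
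\item[(ii)] if $M$ is internally 4-connected, it is graphic, cographic or
isomorphic to $R_{10}$;
\item[(iii)] if $M$ is 3-connected and has no $M^*(K_{3,3})$ minor, it is graphic
or isomorphic to $M^*(K_5)$.
\end{itemize}
\end{T}

The matroid $R_{10}$ is represented over $GF(2)$ by the vertex-edge incidence
matrix of $K_{3,3}$ together with a column of 1's. It has rank 5, its circuits
have 4 or 6 elements, and its automorphism group is transitive on the elements
\cite{Sey,Oxl}.

\subsection{Graphs}

A vertex is {\em dominating} if it is adjacent to all the other vertices. For a set
$U$ of vertices, $\delta(U)$ denotes the set of edges with exactly one end in $U$.

A {\em separation} of $G = (V,E)$ is a pair $(P,Q)$ with $P \cup Q = V$ and no edge
between $P \setminus Q$ and $Q \setminus P$. Its {\em order} is $|P \cap Q|$. A
{\em cross} of a cycle $C$ consists of two disjoint paths, with no inner vertex on
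$C$, whose four ends lie on $C$ and alternate around it.

We use the Two Paths Theorem \cite{Sey2,RoS} in the form given in
\cite[Theorem 2.1]{KTW}. For 3-connected graphs, it yields the following.

\begin{T}
\label{twopaths}
Let $C$ be a cycle of length at least 4 in a 3-connected nonplanar graph $G$. Then
either $C$ has a cross, or $G$ has a separation $(P,Q)$ of order 3 such that
$V(C) \subseteq P$, $Q \setminus P \neq \emptyset$ and $Q$ spans at least four
edges.
\end{T}

We also need Mac Lane's criterion \cite{Mac}: a graph is planar if its cycle space
over $GF(2)$ has a basis in which every edge occurs at most twice.

\section{Two families}

\begin{Proposition}
\label{families}
Let $G$ be a graph.
\begin{itemize}
\item[(i)] Choose a root in each component of $G$. Then the sets $\delta(\{v\})$,
where $v$ is not a root, are the rows of a square representation of $M(G)$.
\item[(ii)] Let $x$ be a dominating vertex and let $T$ be a spanning star with
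centre $x$. Then the fundamental cycles of $T$ are the rows of a square
representation of $M^*(G)$.
\end{itemize}
\end{Proposition}

\proof
In both cases the number of rows is the rank and the rows are cocycles, so only
(R2) has to be checked.

(i) A tree with at least one edge has two leaves, and at most one of them is a
root.

(ii) Let $I$ be a nonempty set of edges with $G \setminus I$ connected. If
$I \cap T = \emptyset$, the fundamental cycle of any edge of $I$ is a marker.
Otherwise, let $U$ be the set of vertices joined to $x$ by an edge of $I \cap T$.
Some edge $e \in \delta(U)$ is not in $I$. Then $e \notin T$, and the fundamental
cycle of $e$ meets $I$ in exactly one edge.
\qed

\begin{Corol}
\label{cogr}
Every cographic matroid is a contraction of a matroid with a square representation.
\end{Corol}

\proof
Add a new dominating vertex to $G$, obtaining $G'$. Contracting the new edges in
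$M^*(G')$ gives $M^*(G)$.
\qed

The representation in Proposition \ref{families}(i) has a single 1 in the column of
any nonloop edge incident with a root. In (ii), the same happens for any edge outside
$T$. Such columns allow us to form 2-sums.

\begin{Proposition}
\label{twosum}
For $i = 1,2$, let $A_i$ be a square representation of a binary matroid $M_i$ whose
rows are cocycles. Let $M$ be the 2-sum of $M_1$ and $M_2$ with basepoint $p$. If
$p$ lies in exactly one row $S_p$ of $A_2$, then $M$ has a square representation.
\end{Proposition}

\proof
Take the rows of $A_1$ and $A_2$ which avoid $p$, together with $S + S_p$ for each
row $S$ of $A_1$ containing $p$. These are $\rk M_1 + \rk M_2 - 1 = \rk M$ cocycles
of $M$.

Let $I$ be a nonempty independent set of $M$, and let $I_i$ be its part in $M_i$. If
$I_2$ is empty, or has a marker other than $S_p$, it is clear that $I$ has a marker.
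So assume that $S_p$ is the only marker for $I_2$. Then $I_2 \cup \{p\}$ has no
marker and is dependent in $M_2$. As $I$ contains no circuit of $M$, the set
$I_1 \cup \{p\}$ is independent in $M_1$. Let $S$ be a marker for it. If
$p \notin S$, then $S$ is a marker for $I$. If $p \in S$, then $S + S_p$ is one.
\qed

\section{Regularity}

It is convenient to work with a notion which is inherited by minors. Let $A$ be a
boolean matrix whose column set is a disjoint union $Z \cup E$. We say that $(A,Z)$
is a {\em presentation} of a matroid $N$ on $E$ if the bases of $N$ are precisely
the sets $X \subseteq E$ such that $A[Z \cup X]$ is square and nonsingular. We then
call $N$ {\em presentable}.

A square representation is a presentation with $Z = \emptyset$. Every minor of $N$
can be written as $N/Z' \setminus W$ with $Z'$ independent and $W$ coindependent.
It is then presented by deleting the columns in $W$ and replacing $Z$ by
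$Z \cup Z'$. Hence minors of presentable matroids are presentable.

Fix a presentation $(A,Z)$ of $N$. A {\em nonbasis} is a dependent set with $\rk N$
elements. We call a nonbasis $X$ a {\em ghost} if the graph of $A[Z \cup X]$ has a
perfect matching. It then has at least two, so the superboolean permanent is the
ghost element $1^{\nu}$ of \cite{IR1}.

Replace the 1's of $A$ by distinct indeterminates, and let $\Lambda$ be the ring of
Laurent polynomials in them with integer coefficients. Its units are the monomials
and their negatives. Given a list $X$ of $\rk N$ elements of $E$, let
$[X] \in \Lambda$ be the determinant with columns $Z$ (in a fixed order) followed by
$X$. It has one monomial for each perfect matching, with coefficient $\pm 1$. Thus
$[X]$ is a unit if and only if $X$ is a basis, and a nonbasis $X$ is a ghost if and
only if $[X] \neq 0$. For every list $Y$ of $\rk N - 2$ elements, we have the
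Grassmann--Pl\"ucker relation
\begin{equation}
\label{gp}
[Yqr][Yst] - [Yqs][Yrt] + [Yqt][Yrs] = 0.
\end{equation}

\begin{Lemma}
\label{line}
The matroid $U_{2,4}$ is not presentable.
\end{Lemma}

\proof
Otherwise (\ref{gp}) gives three units with sum zero. Setting all the indeterminates
equal to 1, we get $\pm 1 \pm 1 \pm 1 = 0$, a contradiction.
\qed

The nonbases of $M(K_4)$ are its four triangles.

\begin{Proposition}
\label{kfour}
In every presentation of $M(K_4)$, exactly one triangle is a ghost.
\end{Proposition}

\proof
Suppose first that there are two ghosts. Label the elements $1,2,3,a,b,d$ so that
the triangles are $12a$, $13b$, $2bd$, $3ad$ and the first two are ghosts. By
(\ref{gp}),
\begin{align*}
[21a][23d] - [213][2ad] + [21d][2a3] &= 0,\\
[31b][32d] - [312][3bd] + [31d][3b2] &= 0,\\
[12a][13b] - [123][1ab] + [12b][1a3] &= 0.
\end{align*}
All the brackets above are units, except those of the sets $12a$ and $13b$. Hence
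each of $[12a]$, $[13b]$ and $[12a][13b]$ is a sum of two units.

It follows that the ghost $12a$ has exactly two perfect matchings. These differ
along a single cycle $\gamma$ of the graph of $A$, say of length $2k$. Therefore
$[12a]$ is a unit times $1+u$, where $u$ is $(-1)^{k-1}$ times a nonconstant Laurent
monomial. The indeterminates occurring in $u$ are precisely those on the edges of
$\gamma$. Similarly, $[13b]$ is a unit times $1+v$, for some $v$ defined by a cycle
$\gamma'$.

Now $1 + u + v + uv$ is a sum of two units, so two of its four terms must cancel.
Since $u$ and $v$ are nonconstant, this means that $u + v = 0$ or $1 + uv = 0$. In
either case, $u$ and $v$ involve the same indeterminates and have opposite signs.
But the same indeterminates give $\gamma = \gamma'$, and so the same sign
$(-1)^{k-1}$. This is a contradiction.

Suppose next that there is no ghost. We use the standard argument which shows that
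$M(K_4)$ is not a gammoid (cf. \cite{Bru}). Name the edges of $K_4$ by their ends,
and take the bases $B = \{12,23,34\}$ and $B' = \{13,14,24\}$. The union of their
perfect matchings contains three disjoint alternating paths, which define a
bijection $\sigma: B \to B'$. Switching along the path starting at $e \in B$, we see
that
$$(B \setminus \{e\}) \cup \{\sigma(e)\} \quad \mbox{and} \quad
(B' \setminus \{\sigma(e)\}) \cup \{e\}$$
have perfect matchings. As there is no ghost, both are spanning trees of $K_4$. This
forces $\sigma(12) = 14$ and also $\sigma(34) = 14$, which is absurd.
\qed

\begin{Corol}
\label{average}
Let $N$ be a presentable matroid with an $M(K_4)$ minor. If the automorphism group of
$N$ is transitive on the nonbases, then their number is divisible by 4.
\end{Corol}

\proof
Fix a presentation of $N$, with $g$ ghosts among $n$ nonbases. Write the minor as
$N/Z' \setminus W$, with $Z'$ independent and $W$ coindependent. The unions of $Z'$
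with the four triangles are nonbases $X_1,\ldots,X_4$ of $N$.

Let $\pi$ be a uniformly random automorphism of $N$. Applying Proposition
\ref{kfour} to $N/\pi(Z') \setminus \pi(W)$, we see that exactly one of the sets
$\pi(X_i)$ is a ghost. By transitivity, each of them is a ghost with probability
$g/n$. Thus $n = 4g$.
\qed

\begin{T}
\label{regular}
Let $N$ be a presentable matroid; in particular, $N$ may be any matroid with
$\mindeg N = \rk N$. Then:
\begin{itemize}
\item[(i)] $N$ is regular;
\item[(ii)] $N$ has no $R_{10}$ minor;
\item[(iii)] $N$ can be built from graphic and cographic matroids by 1-, 2- and 3-sums.
\end{itemize}
\end{T}

\proof
(i) Each of $F_7$ and $F_7^*$ has an $M(K_4)$ minor and has seven nonbases, which are
permuted transitively. By Corollary \ref{average}, neither is presentable. Now we
apply Lemma \ref{line} and Theorem \ref{tutte}.

(ii) A nonbasis of $R_{10}$ has five elements, so it contains a 4-element circuit.
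This circuit is unique, since the sum of two of them would be a dependent 2-set. Thus
the nonbases correspond to the pairs $(e,C)$, where $C$ is a 4-element circuit and
$e \notin C$.

If $e$ is the column of 1's, the choices for $C$ are the nine 4-cycles of $K_{3,3}$.
They are permuted transitively by the automorphisms of $K_{3,3}$, which induce
automorphisms of $R_{10}$ fixing $e$. By transitivity on the ten elements, $R_{10}$
has 90 nonbases, forming a single orbit. It has $M(K_{3,3})$, and therefore $M(K_4)$,
as a minor. By Corollary \ref{average}, it is not presentable.

(iii) By (i), (ii) and Theorem \ref{seymour}(i).
\qed

\section{Representations by cocircuits}

A square representation need not remain a representation when it is read over
$GF(2)$. We show now that it can be changed into one which does.

\begin{Proposition}
\label{normal}
If a matroid $M$ has a square representation, then it has one whose rows are all
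cocircuits. The rows of such a matrix are a basis of the cocycle space of $M$, and so
the matrix represents $M$ over $GF(2)$ as well.
\end{Proposition}

\proof
Let $S_1,\ldots,S_r$ be the rows of a square representation. Given
$K \subseteq \{1,\ldots,r\}$, write
$$E_K = E \setminus \bigcup_{i \notin K} S_i.$$
By (R1), $E_K$ is a flat. Since its columns vanish outside $K$, we have
$\rk E_K \leq |K|$. Call $K$ {\em tight} if equality holds. Note that $\emptyset$ is
tight.

Fix an index $v$, and let $K$ be maximal among the tight sets avoiding $v$. Then $K$
contains every tight set $K'$ avoiding $v$. Indeed, by the triangular form of a basis
of $E_{K'}$, we can order $K'$ so that each $j \in K'$ has a column with a 1 in row
$j$ and all its other 1's in earlier rows of $K'$. If $j$ were the first index outside
$K$, this column would lie in $E_{K \cup \{j\}} \setminus E_K$. Then $K \cup \{j\}$
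would be tight, contradicting maximality.

Write $F = E_{K \cup \{v\}}$. We claim that
\begin{equation}
\label{normal1}
\mbox{if $I$ is independent and $S_v$ is its only marker, then } I \subseteq F.
\end{equation}
Extend $I$ to a basis. As long as the current set has a marker $S_i$ with $i \neq v$,
delete the marked element. No element of $I$ is ever deleted, so we end with a set
$B' \supseteq I$ whose only marker is $S_v$. The $r - |B'|$ rows we used are distinct
and disjoint from $B'$. Let $K'$ consist of the unused indices other than $v$. Then
$B' \setminus S_v$ is an independent subset of $E_{K'}$ with $|K'|$ elements. Hence
$K'$ is tight and $K' \subseteq K$. Thus $B' \subseteq F$, proving (\ref{normal1}).

Some $I$ as in (\ref{normal1}) exists, for otherwise $r-1$ rows would represent $M$.
So we can choose $b \in S_v \cap F$ and, by (R1), a cocircuit $D$ with
$b \in D \subseteq S_v$. The flat $F \setminus D$ contains $F \setminus S_v = E_K$ and
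avoids $b$. Since $\rk F \leq |K|+1 = \rk E_K + 1$, we get $F \setminus D = E_K$, that
is, $D \cap F = S_v \cap F$. By (\ref{normal1}), replacing $S_v$ by $D$ preserves
(R2), and it clearly preserves (R1). We do this for each $v$ in turn.

Finally, $M$ is binary by Theorem \ref{regular}, so the new rows are cocycles. They are
linearly independent over $GF(2)$ because the submatrix of any basis is triangular
with 1's on the diagonal. The cocycle space has dimension $r$, and we are done.
\qed

\section{Bond matroids}

Throughout this section, $G = (V,E)$ is a simple 3-connected nonplanar graph such that
$M = M^*(G)$ is internally 4-connected and has a square representation. Our goal is to
find a dominating vertex.

We fix a representation $A$ as in Proposition \ref{normal}. Its $r = |E|-|V|+1$ rows
are cycles of $G$, and they are a basis of the cycle space. Since $M$ is simple, the
columns of $A$ are nonzero and distinct.

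\begin{Lemma}
\label{cuts}
Let $(P,Q)$ be a separation of order 3 with $P \setminus Q$ and $Q \setminus P$
nonempty. Then one of these two sets is a single vertex, and $P \cap Q$ spans no edge.
In particular, $G - w - x$ is 2-connected for every edge $wx$.
\end{Lemma}

\proof
Any partition of $E$ into a set of edges spanned by $P$ and a set of edges spanned by
$Q$ is 3-separating in $M(G)$, hence in $M$. At least three edges meet
$P \setminus Q$, and at least five if $|P \setminus Q| \geq 2$. The same goes for
$Q \setminus P$. By internal 4-connectivity, we may assume that
$|P \setminus Q| = 1$. If $P \cap Q$ spanned an edge, this edge and the three edges at
$P \setminus Q$ would form one side of a 3-separation. The other side would have at
least five edges, since $|E| \geq 9$. This is impossible, and the last claim follows.
\qed

Given a cycle $C$, let $D(C)$ be the unique set of rows with sum $C$. The {\em shadow}
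$\sh C$ is the set of vertices lying on some row in $D(C)$.

A {\em $K_4$-model} consists of four disjoint trees $T_1,\ldots,T_4$ in $G$, together
with six edges, one between each pair of trees. The model contains a unique cycle
avoiding $T_i$, which we call the cycle {\em opposite} $T_i$. Proposition \ref{kfour}
now takes the following form.

\begin{Lemma}
\label{rule}
In a $K_4$-model, at most one tree meets the shadow of its opposite cycle.
\end{Lemma}

\proof
Let $C_i$ be the cycle opposite $T_i$. Enlarging the trees does not change these
cycles, so we may assume that their vertex sets $U_1,\ldots,U_4$ partition $V$. Let
$Z$ be the set of edges outside the model. Delete from $A$ the columns of the edges in
the trees. Together with $Z$, this gives a presentation of $M^*(K_4) \cong M(K_4)$ on
the six connecting edges. Its triangles are the sets $Y_i$ of connecting edges at
$T_i$. By Proposition \ref{kfour}, it suffices to show that $Y_i$ is a ghost whenever
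$U_i$ meets $\sh C_i$.

Write $X = Z \cup Y_i$. Then $|X| = r$, and the components of $G \setminus X$ have
vertex sets $U_i$ and $V \setminus U_i$. Hence $A[X]$ has rank $r-1$ over $GF(2)$. Its
unique dependency among columns is $\delta(U_i)$. Since $C_i \cap X = \emptyset$, its
unique dependency among rows is $D(C_i)$. Consequently, the cofactor of $A[X]$ at
$(S,e)$ is odd for all $S \in D(C_i)$ and $e \in \delta(U_i)$.

The union of the cycles in $D(C_i)$ is connected, because the rows in a component not
containing $C_i$ would have sum zero. If this union meets $U_i$, then some
$S \in D(C_i)$ contains an edge $e \in \delta(U_i)$. The odd cofactor provides a
perfect matching of $A[X]$ with row $S$ and column $e$ removed. Adding the pair
$(S,e)$, we see that $Y_i$ is a ghost.
\qed

\begin{Lemma}
\label{triangles}
Every row is a triangle of $G$.
\end{Lemma}

\proof
Suppose that a row $S$ has length at least 4, and apply Theorem \ref{twopaths} to it.

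Assume that we get a separation $(P,Q)$. Then $P \setminus Q \neq \emptyset$, since
$P$ contains $V(S)$. By Lemma \ref{cuts}, $P \cap Q$ spans no edge. As $Q$ spans at
least four edges, we have $|Q \setminus P| \geq 2$, and so $|P \setminus Q| = 1$. But
then $V(S) = P$ and $S$ has an edge inside $P \cap Q$, a contradiction.

Hence $S$ has a cross, with ends $v_1,v_2,v_3,v_4$ in cyclic order. Together they form
a subdivision of $K_4$, which we view as a $K_4$-model with $v_i \in T_i$. The opposite
cycles satisfy
$$C_1 + C_3 = S = C_2 + C_4.$$
Thus $S \in D(C_i)$ for some $i \in \{1,3\}$, and also for some $i \in \{2,4\}$. For
both values we get $v_i \in \sh C_i$, contradicting Lemma \ref{rule}.
\qed

We write the rows as triples of vertices. Given distinct vertices $w$ and $x$, we say
that $w$ is a {\em satellite} of $x$ if every row through $w$ passes through $x$.

\begin{Lemma}
\label{heavy}
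If an edge lies in at least three rows, then one of its ends is a satellite of the
other.
\end{Lemma}

\proof
Let the edge be $wx$, and let $S_i = wxa_i$ $(i = 1,\ldots,k)$ be all the rows
containing it, where $k \geq 3$. Write $G' = G - w - x$. A {\em route} is a path $R$ in
$G'$ from some $a_i$ to some $a_j$ with $i \neq j$. Let $R^w$ and $R^x$ be the cycles
obtained by closing $R$ through $w$ and through $x$, respectively. Then
\begin{equation}
\label{heavy1}
R^w + R^x = S_i + S_j.
\end{equation}
We say that $R$ has {\em type} $w$ if $w \notin \sh R^x$, and {\em type} $x$ if
$x \notin \sh R^w$.

Every route has exactly one type. Indeed, by (\ref{heavy1}) the row $S_i$ belongs to
$D(R^w)$ or to $D(R^x)$, so $R$ does not have both types. On the other hand, the trees
$\{w\}$, $\{x\}$, $\{a_i\}$ and $R - a_i$ form a $K_4$-model in which $R^x$ is opposite
$\{w\}$ and $R^w$ is opposite $\{x\}$. By Lemma \ref{rule}, $R$ has at least one type.

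Next we show that all the routes have the same type. Let $T$ be a spanning tree of
$G'$, and let $R_1,R_2,R_3$ be the routes in $T$ between three given vertices $a_i$.
Then $R_1^x + R_2^x + R_3^x = 0$. So if two of these routes have type $w$, the third has
it too, and likewise for type $x$. Hence all three have the same type, and it follows
that all the routes in $T$ have the same type. If two spanning trees differ by the
exchange of one edge, their intersection has two components. One of these contains two
of the vertices $a_i$, so the two trees share a route. Any two spanning trees are
connected by such exchanges, and every route lies in a spanning tree. This proves our
assertion.

By symmetry, we may assume that all the routes have type $w$. Then (\ref{heavy1}) yields
\begin{equation}
\label{heavy2}
S_i, S_j \in D(R^w) \quad \mbox{for every route $R$ from $a_i$ to $a_j$}.
\end{equation}
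We claim that $w$ is a satellite of $x$. Consider the graph $L$ on the neighbours of $w$
in which $yz$ is an edge whenever $wyz$ is a row. Any two edges of $G$ at $w$ lie on a
cycle, and this cycle is a sum of rows. It follows that $L$ is connected. Hence, if the
claim fails, some edge of $L$ avoids $x$ and has an end among the $a_i$. After
renumbering, we have a row $S' = wa_1y$ with $y \neq x$.

If $y = a_j$ for some $j$, the edge $a_1y$ is a route $R$ with $D(R^w) = \{S'\}$,
contradicting (\ref{heavy2}). So $y$ is none of the $a_j$. Since $G'$ is 2-connected,
Menger's theorem gives two disjoint paths in $G'$ from $\{a_1,y\}$ to $\{a_2,a_3\}$. We
may assume that they are $R$, from $a_1$ to $a_2$, and $Q$, from $y$ to $a_3$. Let $R'$
be the route formed by the edge $a_1y$ and $Q$. Take the $K_4$-model with trees
$\{w\}$, $\{x\}$, $R$, $Q$ and edges
$$wx, \quad wa_2, \quad wy, \quad xa_1, \quad xa_3, \quad a_1y.$$
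The cycle opposite $\{x\}$ is $R^w + S'$, and the cycle opposite $R$ is
$(R')^w + S' + S_3$. By (\ref{heavy2}), the row $S_1 = wxa_1$ occurs in the expansions
of both. So the first shadow contains $x$ and the second contains $a_1 \in R$. This
contradicts Lemma \ref{rule}.
\qed

\begin{Proposition}
\label{cone}
The graph $G$ has a dominating vertex.
\end{Proposition}

\proof
By Mac Lane's criterion, some edge $w_0x$ lies in at least three rows. By Lemma
\ref{heavy}, we may assume that $w_0$ is a satellite of $x$. Note that $x$ is not a
satellite of any vertex other than $w_0$, since the rows containing $w_0x$ have
distinct third vertices.

Every satellite of $x$ lies on a row, and so it is adjacent to $x$. As $G - x$ is
connected, it is therefore enough to prove the following: if $w$ is a satellite of $x$
and $a \notin \{x,w_0\}$ is a neighbour of $w$, then $a$ is a satellite of $x$.

The edge $wa$ lies in exactly one row, namely $wxa$. Since the columns $wa$ and $xa$ are
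distinct, there is a second row $xay$ containing $xa$. If there is a third one, then $a$
is a satellite of $x$ by Lemma \ref{heavy}. Suppose then that $xa$ lies only in $wxa$
and $xay$.

The set $\{w,x,y\}$ spans an edge and $|V| \geq 5$. By Lemma \ref{cuts}, $a$ has a
neighbour $z \notin \{w,x,y\}$. By the same lemma, $G - a - x$ is 2-connected, so it
contains a path $P$ from $y$ to $z$ passing through $w$. Take the $K_4$-model with trees
$\{a\}$, $\{x\}$, $\{y\}$, $P - y$, whose connecting edges are
$$ax, \quad ay, \quad az, \quad xy, \quad xw$$
and the first edge of $P$.

The cycle opposite $\{x\}$ passes through $w$. Its expansion must include a row through
$w$, and so its shadow contains $x$. The cycle opposite $\{y\}$ contains $xa$ but not
$wa$. Its expansion therefore omits $wxa$ and includes $xay$, and so its shadow contains
$y$. This contradicts Lemma \ref{rule}.
\qed

\section{The classification}

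We can now prove our main theorem.

\begin{T}
\label{main}
Let $M$ be an internally 4-connected matroid. Then the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $\mindeg M = \rk M$;
\item[(ii)] $M$ is graphic, or $M$ is the bond matroid of a graph with a dominating
vertex.
\end{itemize}
If $M$ is 4-connected, they hold if and only if $M$ is graphic.
\end{T}

\proof
(ii) $\Rw$ (i). By Proposition \ref{families}.

(i) $\Rw$ (ii). Assume that $M$ is not graphic. By Theorems \ref{regular} and
\ref{seymour}(ii), we have $M = M^*(G)$ for some graph $G$ without isolated vertices.
This graph is nonplanar, and it is simple and 3-connected because $M$ is 3-connected.
Now we apply Proposition \ref{cone}.

In this nongraphic case, $G$ has a triangle and at least nine edges. Hence $M$ has a
3-separation, and the last claim follows.
\qed

\begin{T}
\label{minors}
Let $N$ be an internally 4-connected matroid. Then the following conditions are
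equivalent:
\begin{itemize}
\item[(i)] $N$ is a minor of a matroid with a square representation;
\item[(ii)] $N$ is presentable;
\item[(iii)] $N$ is graphic or cographic.
\end{itemize}
\end{T}

\proof
(i) $\Rw$ (ii). Since presentations pass to minors.

(ii) $\Rw$ (iii). By Theorems \ref{regular} and \ref{seymour}(ii).

(iii) $\Rw$ (i). By Proposition \ref{families}(i) and Corollary \ref{cogr}.
\qed

The matroid $M^*(K_{3,3})$ is internally 4-connected and $K_{3,3}$ has no dominating
vertex. By Proposition \ref{cone}, it has no square representation, although it is a
contraction of $M^*(K_6)$, which has one. So our class is not closed under minors. We
determine next its largest minor-closed subclass.

\begin{T}
\label{hered}
Let $M$ be a matroid. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\mindeg N = \rk N$ for every minor $N$ of $M$;
\item[(ii)] $M$ has no minor isomorphic to $U_{2,4}$, $F_7$, $F_7^*$ or $M^*(K_{3,3})$.
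\end{itemize}
\end{T}

\proof
(i) $\Rw$ (ii). By Theorem \ref{regular} and the preceding remark.

(ii) $\Rw$ (i). Since (ii) is inherited by minors, it suffices to show that $M$ has a
square representation. We use induction on the number of elements. Note that $M$ is
regular by Theorem \ref{tutte}.

If $M$ is disconnected, we take a block diagonal matrix. If $M$ is 3-connected, it is
graphic or isomorphic to $M^*(K_5)$ by Theorem \ref{seymour}(iii), and Proposition
\ref{families} applies.

Otherwise, $M$ is a 2-sum of matroids $M_1$ and $M_2$, both isomorphic to proper minors
of $M$, with $M_2$ 3-connected. (Take a leaf in a decomposition of $M$ into 3-connected
matroids \cite[Section 8.3]{Oxl}.) Let $p$ be the basepoint. By induction and
Proposition \ref{normal}, $M_1$ has a square representation whose rows are cocycles. If
$M_2$ is graphic, we use Proposition \ref{families}(i) with a root at an end of $p$. If
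$M_2 \cong M^*(K_5)$, we use Proposition \ref{families}(ii) with a vertex $x$ which is
not an end of $p$. In both cases $p$ lies in exactly one row, and Proposition
\ref{twosum} completes the proof.
\qed

\section{Additions}

\subsection{Lattice representations}

Recall from \cite{RS} that a finite lattice $L$, $\vee$-generated by $E$, represents a
simple matroid $M$ on $E$ if the sets $\{e \in E \mid e \not\leq \ell\}$ $(\ell \in L)$
are the rows of a boolean representation of $M$. The lattice of flats of $M$ always
does. Our results impose strong restrictions as soon as $L$ is distributive.

\begin{Corol}
Let $M$ be a simple matroid of rank $r$ represented by a distributive lattice. Then $M$
is regular, has no $R_{10}$ minor and has at most $\binom{r+1}{2}$ elements. If $M$ is
4-connected, then it is graphic.
\end{Corol}

\proof
The lattice has height $r$ by \cite[Proposition 4.1]{RS}. The rows of the meet
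irreducible elements other than the top already represent $M$, by
\cite[Proposition 5.7(ii)]{RS}. In a distributive lattice, the number of these elements
is the height. Hence $M$ has a square representation. We apply Theorems \ref{regular}
and \ref{main}, and Heller's bound \cite{Hel}: a simple regular matroid of rank $r$ has
at most $\binom{r+1}{2}$ elements.
\qed

By contrast, a boolean matrix with $r$ rows can have $2^r - 1$ distinct nonzero columns.
It is the exchange property which lowers this number to $\binom{r+1}{2}$.

\subsection{Contraction}

In view of Corollary \ref{cogr}, the next example shows that contraction can raise the
minimum degree from the rank to an exponential function of the number of elements.

\begin{Example}
For every $k \geq 3$, there is a cographic matroid $M$ with $4k-3$ elements such that
$\mindeg M \geq 2^{k-2}/(k+2)$.
\end{Example}

Indeed, let $G$ have vertices $(i,\varepsilon)$ for $1 \leq i \leq k$ and
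$\varepsilon \in \{0,1\}$. Join every vertex of level $i$ to every vertex of level $i+1$,
and add an edge $f$ from $(1,0)$ to $(k,1)$. Each $s \in \{0,1\}^k$ with
$s_1 = s_k = 0$ defines a spanning tree $T_s$, formed by $f$, the path through the
vertices $(i,s_i)$ and the path through the vertices $(i,1-s_i)$.

Take any boolean representation of $M = M^*(G)$. By (R1), a marker for the basis
$E \setminus T_s$ must be the fundamental cycle of some edge $e \notin T_s$. This cycle
consists of $e$, $f$, the levels $1,\ldots,i$ of the first path and the levels
$j,\ldots,k$ of the second, where $j = i \pm 1$. Thus it has at most $k+2$ edges, and
together with $e$ it determines $s$. Hence each row serves at most $k+2$ of the
$2^{k-2}$ sequences $s$.

\subsection{An open problem}

By Proposition \ref{twosum}, square representations survive suitable 2-sums. It remains
to decide exactly which of the sums in Theorem \ref{regular}(iii) preserve them.

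\begin{Problem}
\label{open}
Is every matroid with a square boolean representation a restriction of the column matroid
of $(D \mid I)$, for some strongly unimodular matrix $D$?
\end{Problem}

\end{document}
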